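# A short proof of the Monneau–Weiss regularity theorem in the dimensions where it is true

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monneau and Weiss stated that minimizers of $\int|\nabla u|^2-2u^+$ have analytic free boundaries in every dimension $n$. This is true exactly when $n\le2$. We give a short proof in that range. At a singular point, one test function gives $\int_{B_r}|u|\ge\frac\pi8r^4\log\frac1r$, while Taylor's formula gives $\int_{B_r}|u|\le\frac14r^4\log\frac1r+O(r^4)$. This is impossible because $\pi>2$. For every $n\ge3$ we construct a minimizer that violates the statement, and we show that the singular set of any minimizer is $\mathcal H^{n-2}$-null.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, and put
$$E(v)=\int_\Omega|\nabla v|^2-2v^+ .$$
A function $u\in H^1(\Omega)$ is a *minimizer* if $E(u)\le E(u+\phi)$ for all $\phi\in H_0^1(\Omega)$. It is a *solution* if
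$$-\Delta u=\chi_{\{u>0\}}\quad\text{in }\Omega .$$
A solution $u$ is *maximal* if $u\ge v$ for every solution $v\in u+H^1_0(\Omega)$. Minimizers are solutions (see Section 2). Solutions lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, hence in $C^1$. The *singular set* is $\Sigma=\{u=0,\ \nabla u=0\}$.

The main theorem of Monneau and Weiss [MW, Theorem 8.1] asserts the following for minimizers in every dimension. They state it for maximal solutions as well.

> **(R)** Locally in $\Omega$, the free boundary $\partial\{u>0\}$ is an analytic hypersurface, and the restrictions of $u$ to $\overline{\{u>0\}}$ and $\overline{\{u<0\}}$ are analytic.

### Previous results

**In the plane.** The proof in [MW] uses non-degeneracy, Weiss's monotonicity formula, a frequency lemma, a classification of blow-ups, the isolation of singular points, and a second variation formula on the free boundary. The classification was later corrected by Andersson, Shahgholian and Weiss [ASW1].

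Chanillo, Kenig and To [CKT] proved the analogous theorem for composite membranes. Ferreri, Mazari-Fouquer and Prunier [FMP] recently treated a wide class of related control problems. These proofs also classify blow-ups and use a second variation. I know of no earlier proof that avoids these steps.

**In higher dimensions.** It was observed in [CKT] that the proof in [MW] has a gap for $n\ge3$: its test functions have unbounded Dirichlet energy. Stable conical singularities in $\mathbb R^3$ were then constructed in [ASW1], which identified $3$ as the critical dimension.

The best general bound I know for minimizers is $\dim_{\mathcal H}\Sigma\le n-2$, from [MW]; see also the survey in [FMP]. Structure theorems for singular points of general solutions are in [ASW1, ASW2].

### Results

**Theorem A.** *Let $n\le2$, and let $u$ be a minimizer or a maximal solution. Then $\Sigma=\emptyset$, (R) holds, and $u\in C^{1,1}_{\rm loc}$. Moreover, a bounded minimizer in $B_1\subset\mathbb R^2$ with $u(0)=0$ satisfies*
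$$|\nabla u(0)|\ge \exp\big(-C(1+\sup\nolimits_{B_1}|u|)\big)\tag{1}$$
*with an absolute constant $C$.*

The restriction on $n$ cannot be removed: **the theorem as printed in [MW] is false for every $n\ge3$.**

**Theorem B.** *For every $n\ge3$ there is a solution $u$ in $B_1\subset\mathbb R^n$ with the following properties.*

1. *It is the only solution with its boundary values. Hence it is both the minimizer and the maximal solution.*
2. *The free boundary contains $0$ and has no tangent hyperplane there.*
3. *The restriction of $u$ to $\overline{\{u>0\}}$ is not $C^{1,1}$ near $0$.*

*For $n=3$ the boundary values are those of a quadratic polynomial.*

The following weaker statement holds in all dimensions.

**Theorem C.** *Let $n\ge2$ and let $u$ be a minimizer. Then (R) holds in $\Omega\setminus\Sigma$, and $\mathcal H^{n-2}(\Sigma)=0$. More precisely, for every compact $S\subset\Sigma$,*
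$$|\{x:\operatorname{dist}(x,S)<r\}|=O\big(r^2(\log\tfrac1r)^{-0.03}\big)\qquad\text{as }r\to0 .$$

**What is new.** The main contribution is the proof in Section 2 that $\Sigma=\emptyset$ in the plane. It uses no monotonicity formula, blow-up, compactness argument or prior information on the free boundary. Together with the standard analyticity step, written out in Section 3, it is the entire proof for minimizers.

To my knowledge, estimate (1) and the bounds on $\Sigma$ in Theorem C are also new. The singularity in Theorem B is of the type found in [ASW1]. I give a short independent construction, including uniqueness and minimality, so that the range of validity of (R) is settled within this paper. No result of the free boundary papers cited above is used.

## 2. Planar minimizers have no singular points

Minimizers are solutions. Indeed, $(u+t\phi)^+\ge u^++t\phi\chi_{\{u>0\}}$ by convexity, so for all $t\in\mathbb R$,
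$$0\le E(u+t\phi)-E(u)\le 2t\int\big(\nabla u\cdot\nabla\phi-\chi_{\{u>0\}}\phi\big)+t^2\int|\nabla\phi|^2 .\tag{2}$$
The coefficient of $t$ must therefore vanish.

Minimality is preserved by restriction to open subsets and by the rescaling $u\mapsto R^{-2}u(x_0+R\,\cdot)$. It is also preserved by adding a dummy variable, as one sees by applying it on each slice. So the case $n=1$ reduces to $n=2$.

**Lemma 1.** *If $u$ is a minimizer and $\phi\in H^1_0(\Omega)$, then*
$$\int(|\phi|-|u|)^+\le\int|\nabla\phi|^2 .$$

*Proof.* Since $(a+b)^++(a-b)^+-2a^+=(|b|-|a|)^+$, we have
$$0\le E(u+\phi)+E(u-\phi)-2E(u)=2\int|\nabla\phi|^2-2\int(|\phi|-|u|)^+ .\qquad\square$$

The next lemma is the classical log-Lipschitz estimate for Newtonian potentials, with its leading term retained. A similar splitting into a harmonic quadratic and a remainder is central to [ASW1]. We write $\langle\cdot\rangle$ for the average over $\omega\in S^{n-1}$, and set
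$$a_n=\langle(n\omega_1^2-1)^+\rangle,\qquad\text{so that}\qquad a_2=\frac1{2\pi}\int_0^{2\pi}(\cos2\theta)^+d\theta=\frac1\pi .$$

**Lemma 2.** *Let $-\Delta u=f$ in $B_1\subset\mathbb R^n$, where $n\ge2$, $0\le f\le1$ and $K:=1+\sup_{B_1}|u|<\infty$. Define the symmetric trace-free matrix*
$$Q(r)=\int_r^1\big\langle(n\,\omega\otimes\omega-I)f(s\omega)\big\rangle\frac{ds}s .$$
*Then, for $|x|\le r\le\frac12$ and with $C=C(n)$,*
$$|\nabla u(x)-\nabla u(0)-Q(r)x|\le CKr,\tag{3}$$
$$|u(x)-u(0)-\nabla u(0)\cdot x-\tfrac12x\cdot Q(r)x|\le CKr^2,\tag{4}$$
$$|x\cdot Q(r)x|\le a_n|x|^2\log\tfrac1r .\tag{5}$$

*Proof.* Let $\Gamma$ be the fundamental solution of $-\Delta$, and extend $f$ by zero. In polar coordinates one sees that $Q(r)=\int_{|y|>r}D^2\Gamma(y)f(y)\,dy$.

The function $u-\Gamma*f$ is harmonic and bounded by $CK$ in $B_1$, so its Hessian is bounded by $CK$ in $B_{1/2}$. It therefore suffices to prove (3) for $w=\Gamma*f$. We have
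$$\nabla w(x)-\nabla w(0)=\int\big[\nabla\Gamma(x-y)-\nabla\Gamma(-y)\big]f(y)\,dy .$$
The region $|y|<2r$ contributes $O(r)$, because $|\nabla\Gamma(z)|\le C|z|^{1-n}$. For $|y|\ge2r$ the bracket equals $D^2\Gamma(y)x+O(r^2|y|^{-n-1})$. So this region contributes $Q(2r)x+O(r)=Q(r)x+O(r)$. This proves (3), and integration along the segment $[0,x]$ gives (4).

For a unit vector $e$, the function $g(\omega)=n(e\cdot\omega)^2-1$ has mean zero, so $\langle g^+\rangle=\langle g^-\rangle=a_n$. Since $0\le f\le1$, we have $-g^-\le gf\le g^+$. This gives (5). $\square$

**Proof that $\Sigma=\emptyset$ for planar minimizers, and of (1).** After rescaling around a zero of $u$, we may assume that $u$ is a bounded minimizer in $B_1\subset\mathbb R^2$ with $u(0)=0$. Let $r\le\frac12$ and $L=\log\frac1r$. For $t\ge0$ consider the logarithmic cutoff
$$\phi(x)=t\min\Big\{1,\frac{\log(1/|x|)}L\Big\},\qquad\int_{B_1}|\nabla\phi|^2=\frac{2\pi t^2}L .\tag{6}$$
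Since $\phi=t$ on $B_r$, Lemma 1 gives $\pi r^2t-\int_{B_r}|u|\le2\pi t^2/L$. With $t=r^2L/4$ this becomes
$$\int_{B_r}|u|\ \ge\ \frac\pi8\,r^4L .$$
On the other hand, (4) and (5) give $|u(x)|\le r|\nabla u(0)|+\frac L{2\pi}|x|^2+CKr^2$ in $B_r$. Hence
$$\int_{B_r}|u|\ \le\ \pi r^3|\nabla u(0)|+\frac14\,r^4L+CKr^4 .$$
Comparing the two bounds,
$$\frac{\pi|\nabla u(0)|}r\ \ge\ \frac{\pi-2}8\,L-CK .$$
For $L=C'K$, with $C'$ a large absolute constant, the right side is at least $\pi$. Thus $|\nabla u(0)|\ge r=e^{-C'K}>0$. $\square$

## 3. Analyticity where the gradient does not vanish

This step is standard, and [MW] quote it from the literature. For completeness I include a proof. It combines the partial hodograph transform [KNS] with Angenent's parameter trick [A].

We use the analytic implicit function theorem in Banach spaces and two facts from linear theory. Let $B$ be a ball, let $n<q<\infty$, and put $Y=W^{2,q}(B)\cap W^{1,q}_0(B)$.

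**(F1)** *If $(a^{ij})$ is continuous and positive definite on $\overline B$, and $b\in L^q(B)$, then $a^{ij}\partial_{ij}+b\cdot\nabla:Y\to L^q(B)$ is an isomorphism.* Indeed, the principal part is an isomorphism [GT, Theorem 9.15]. The first-order part is compact, since $Y$ embeds compactly in $C^1(\overline B)$. The sum is injective by Aleksandrov's maximum principle [GT, Theorem 9.1].

**(F2)** *If $\Delta u$ is constant on one side of an analytic hypersurface, and $u$ vanishes continuously on the hypersurface, then $u$ is analytic up to it.* This is boundary Schauder theory followed by the theorem of Morrey and Nirenberg [MN].

**Proposition 3.** *Every solution satisfies (R) in $\Omega\setminus\Sigma$.*

*Proof.* The claim is clear away from $\{u=0\}$, and also when $n=1$. So let $n\ge2$, $u(0)=0$ and $\partial_nu(0)>0$.

The map $T(x)=(x',u(x))$ has a local inverse $y\mapsto(y',v(y))$. On a small ball $B$ centred at $0$ we have $v\in W^{2,q}(B)$ and $\inf_B\partial_nv>0$. Near $0$, the set $\{u=0\}=\partial\{u>0\}$ is the graph $x_n=v(x',0)$.

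Applying $\Delta$ to the identity $v(T(x))=x_n$ gives
$$A^{ij}(\nabla v)\,\partial_{ij}v=\chi_{\{y_n>0\}},\qquad A=\frac{DT\,(DT)^{\top}}{\partial_nv}.$$
The matrix $A$ is positive definite. It is a rational function of $\nabla v$, because $\nabla u=(-\nabla'v,1)/\partial_nv$ at corresponding points.

Fix $\eta\in C_c^\infty(B)$ with $\eta(0)=1$. For small $a\in\mathbb R^{n-1}\times\{0\}$ put $v_a(y)=v(y+\eta(y)a)$. The map $a\mapsto v_a$ is continuous into $v+Y$. The change of variables preserves $y_n$, so the chain rule gives $\mathcal F(a,v_a)=\chi_{\{y_n>0\}}$, where
$$\mathcal F(a,w)=A^{ij}(D^aw)\,D^a_iD^a_jw,\qquad D_i^a=\partial_i-\frac{\partial_i\eta}{1+a\cdot\nabla\eta}\;a\cdot\nabla .$$

Near $(0,v)$, the map $\mathcal F:\mathbb R^{n-1}\times(v+Y)\to L^q(B)$ is analytic, since it is built from bounded multilinear maps and inversion in the algebra $C(\overline B)$. Its derivative in $w$ at $(0,v)$ is an isomorphism by (F1). By the implicit function theorem, $a\mapsto v_a$ is analytic, and hence so is $a\mapsto v_a(0)=v(a)$.

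Thus the free boundary is analytic, and (F2) applies on each side of it. $\square$

A $C^1$ function that is analytic up to an analytic hypersurface from both sides is locally $C^{1,1}$. **This completes the proof of Theorem A for minimizers.**

## 4. Maximal solutions

In [MW] this case is deduced from the claim that the maximal solution is a minimizer (Lemma 3.7 of the arXiv version). That claim can fail. In the unit disc with boundary value $-1/(4e)$ there are exactly two radial solutions. One is the constant, with energy $0$. The other has $\{u>0\}=B_{1/\sqrt e}$ and energy $\pi/(8e^2)$. The maximal solution is radial, so it is the second one.

However, a maximal solution $u$ satisfies a one-sided form of Lemma 1:
$$J(\phi):=\int|\nabla\phi|^2-2\int_{\{u\le0\}}(u+\phi)^+\ \ge\ 0\qquad\text{for all }\phi\in H^1_0(\Omega).\tag{7}$$
To see this, let $\psi$ minimize $J$ over $H_0^1(\Omega)$; it exists by the direct method. Arguing as in (2), we get $-\Delta\psi=\chi_{\{u\le0<u+\psi\}}$. So $\psi\ge0$, and $u+\psi$ is a solution. Maximality forces $\psi=0$, whence $J\ge J(0)=0$.

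**Proof of Theorem A for maximal solutions.** By Proposition 3 it suffices to show that $\Sigma=\emptyset$. Inequality (7) survives rescaling and adding a dummy variable. So suppose that $n=2$, $\overline{B_1}\subset\Omega$ and $0\in\Sigma$.

Let $m(r)=|\{u\le0\}\cap B_r|/|B_r|$ and $L=\log\frac1r$. Inserting the cutoff (6) with $t=m(r)r^2L/2$ into (7) gives
$$\int_{B_r}u^-\ge\frac\pi4\,m(r)^2r^4L .$$
Since $Q(r)$ is symmetric and trace-free, (4) reads, in polar coordinates on $B_r$,
$$u=\tfrac12\|Q(r)\|\,|x|^2\cos2(\theta-\theta_r)+O(r^2),\tag{8}$$
where $\|\cdot\|$ is the operator norm and $\theta_r$ is some angle. Hence $\int_{B_r}u^-\le\frac\pi8\|Q(r)\|r^4+O(r^4)$. Together with (5), this yields
$$2m(r)^2L\le\|Q(r)\|+O(1)\le\frac L\pi+O(1).\tag{9}$$

Suppose first that $\|Q(r_k)\|\to\infty$ along some sequence $r_k\to0$. Then $m(r_k)\to\frac12$ by (8), and (9) gives $\frac12\le\frac1\pi$, which is false.

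So $Q$ is bounded. Then $m(r)\to0$ by (9), and $u=O(r^2)$ in $B_r$ by (8). Thus $\int_{B_r}u^-=o(r^4)$. But the divergence theorem gives
$$\frac d{ds}\langle u(s\omega)\rangle=-\frac s2\,(1-m(s)),$$
so $\int_{B_r}u=-(\frac\pi8+o(1))r^4$. This is a contradiction. $\square$

## 5. Proof of Theorem B

We begin with $n=3$. Let $p(x)=x_1^2+x_2^2-2x_3^2$, so that $2|x|\le|\nabla p|\le4|x|$. Put $\delta=\frac12\langle p^+\rangle>0$. Below, $C$ denotes absolute constants and $M$ is a large constant.

**Step 1: construction.** As in Andersson and Weiss [AW], we look for a fixed point in a symmetry class, normalized by $u(0)=0$. Let $\mathcal K\subset L^4(B_1)$ be the set of functions $f$ such that:

- $0\le f\le1$;
- $f$ is even and invariant under rotations about the $x_3$-axis;
- $f=1$ on $\{p>\delta|x|^2\}$ and $f=0$ on $\{p<-\delta|x|^2\}$.

This set is nonempty, convex and weakly compact. For $f\in\mathcal K$, let $w_f\in H_0^1(B_1)$ solve $-\Delta w_f=f$, and put
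$$u_f=Mp+w_f-w_f(0).$$
Then $\|w_f\|_{C^1(\overline{B_1})}\le C$. The function $w_f$ has the symmetries of $f$, so $\nabla w_f(0)=0$.

Apply Lemma 2 to $w_f$. The matrix $Q(r)$ is symmetric, trace-free and invariant under rotations about the axis, so $Q(r)=\tau(r)D^2p$ for a scalar $\tau(r)$. On the unit sphere we have $3\omega_3^2-1=-p(\omega)$ and $p(\omega)f(s\omega)\ge p^+(\omega)-\delta$. The $(3,3)$ entry of $Q$ therefore gives
$$\tau(r)=\frac14\int_r^1\langle p(\omega)f(s\omega)\rangle\frac{ds}s\ \ge\ \frac\delta4\log\frac1r .$$
Set $\lambda(x)=M+\tau(|x|)$. For $0<|x|<1$ we obtain
$$|u_f-\lambda p|\le C|x|^2,\qquad|\nabla u_f-\lambda\nabla p|\le C|x|,\qquad\lambda\ge M+\frac\delta4\log\frac1{|x|}.\tag{10}$$
For $|x|\le\frac12$ the first two bounds are (4) and (3) with $r=|x|$. For $|x|>\frac12$ they follow from the $C^1$ bound on $w_f$.

Fix $M>96$ so large that (10) implies, for all $f\in\mathcal K$,
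$$\chi_{\{u_f>0\}}\in\mathcal K\qquad\text{and}\qquad\nabla u_f\cdot\nabla p\ge M|x|^2 .\tag{11}$$
In particular $\{u_f=0\}$ has measure zero.

If $f_k\rightharpoonup f$ in $\mathcal K$, then $u_{f_k}\to u_f$ uniformly, and so $\chi_{\{u_{f_k}>0\}}\to\chi_{\{u_f>0\}}$ in $L^4$. Thus $f\mapsto\chi_{\{u_f>0\}}$ is a continuous compact map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $f$. Then $u=u_f$ is a solution with boundary values $Mp-w_f(0)$.

**Step 2: the origin is singular.** We have $u(0)=0$ and $\nabla u(0)=0$. By (10), $u(s\omega)/s^2\to\pm\infty$ as $s\to0$ whenever $\pm p(\omega)>0$. Taking $\omega=e_1$ shows that $0\in\partial\{u>0\}$, and that $u$ is not $C^{1,1}$ on $\overline{\{u>0\}}$ near $0$.

Every unit vector in the cone $\{p=0\}$ is a limit of unit vectors where $p>0$, and also of unit vectors where $p<0$. It is therefore a limit of directions $x/|x|$ of free boundary points $x\to0$. The cone spans $\mathbb R^3$, so there is no tangent plane at $0$.

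**Step 3: a reverse form of Lemma 1.** We claim that
$$M\int(|\phi|-|u|)^+\le24\int|\nabla\phi|^2\qquad\text{for all }\phi\in H_0^1(B_1).\tag{12}$$
By density we may take $\phi\in C_c^\infty(B_1\setminus\{0\})$.

The function $G(a,b)=\int_0^a(|b|-|s|)^+ds$ is $C^1$, with
$$G_a=(|b|-|a|)^+,\qquad|G_b|\le|b|,\qquad|G|\le b^2/2 .$$
The vector field $X=\nabla p/|x|^2$ satisfies $|X|\le4/|x|$ and $|\operatorname{div}X|\le8/|x|^2$. By (11), it also satisfies $X\cdot\nabla u\ge M$. Expanding $\int\operatorname{div}\big(G(u,\phi)X\big)=0$ gives
$$M\int(|\phi|-|u|)^+\le4\int\frac{|\phi||\nabla\phi|}{|x|}+4\int\frac{\phi^2}{|x|^2}.$$
Now (12) follows from the Cauchy–Schwarz inequality and Hardy's inequality in $\mathbb R^3$, namely $\int\phi^2/|x|^2\le4\int|\nabla\phi|^2$. This is the step that has no planar analogue.

**Step 4: uniqueness and minimality.** Let $u+\phi$ be a solution, with $\phi\in H^1_0(B_1)$. Subtract the two equations and test with $\phi$. Using (12) for $2\phi$, we get
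$$\int|\nabla\phi|^2=\int\phi\,\big(\chi_{\{u+\phi>0\}}-\chi_{\{u>0\}}\big)\le\int_{\{|u|\le|\phi|\}}|\phi|\le\int(2|\phi|-|u|)^+\le\frac{96}M\int|\nabla\phi|^2 .$$
Since $M>96$, we conclude that $\phi=0$. So $u$ is the only solution with its boundary values, and in particular it is maximal. A minimizer with these boundary values exists by the direct method. It is a solution, so it equals $u$.

**Step 5: dimensions $n>3$.** Regard $u(x_1,x_2,x_3)$ as a solution in the unit ball of $\mathbb R^n$. Inequality (12) persists, by integration over three-dimensional slices, so Step 4 is unchanged. Near $0$ the free boundary is the product of the previous one with $\mathbb R^{n-3}$, so the conclusions of Step 2 persist too. $\square$

## 6. Proof of Theorem C

The first assertion is Proposition 3. For the rest we repeat the argument of Section 2, with the distance to $S$ in place of $|x|$.

**The constant.** We first show that
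$$2a_n<\kappa:=0.97\qquad\text{for every }n.\tag{13}$$
Write a standard Gaussian vector in $\mathbb R^n$ as $Z=\rho\omega$. Here $\omega$ is uniform on the sphere and independent of $\rho$, and $\mathbb E\rho^2=n$. Jensen's inequality in $\rho^2$ gives
$$a_n\le\mathbb E(Z_1^2-1)^+=\frac2{\sqrt{2\pi}}\int_1^\infty(s^2-1)e^{-s^2/2}ds=\sqrt{\frac2{\pi e}}<0.484 .$$

**The test function.** Let $S\ne\emptyset$ and $d=\operatorname{dist}(\cdot,S)$. Rescale so that $\{d\le1\}\subset\Omega$. Let $r\le\frac12$ and $L=\log\frac1r$. Lemma 2, centred at a nearest point of $S$, gives
$$|u|\le\tfrac12a_nLd^2+C_0r^2\quad\text{on }\{d\le r\},$$
with $C_0$ independent of $r$. Apply Lemma 1 to
$$\phi=t\min\Big\{1,\frac{(\log(1/d))^+}L\Big\},\qquad t=\tfrac12a_nLr^2+C_0r^2 .$$
Since $|\nabla d|\le1$, we get
$$\frac{a_nL}2\int(r^2-d^2)^+\le\frac{t^2}{L^2}\int_{\{r<d<1\}}d^{-2}.\tag{14}$$

**A differential inequality.** Define
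$$F(s)=s^{-4}\int_{\{d<1\}}(s^2-d^2)^+dx,\qquad H(r)=\int_r^\infty F(s)\frac{ds}s<\infty .$$
Since $\int_d^\infty(s^2-d^2)s^{-5}ds=1/(4d^2)$, Fubini's theorem shows that the last integral in (14) is at most $4H(r)$. Therefore $LF(r)\le(2a_n+o(1))H(r)$ as $r\to0$.

Now $dH/dL=F$. By (13), for small $r$ we thus have
$$L\frac{dH}{dL}=LF\le\kappa H .$$
Integrating gives $H=O(L^\kappa)$, and hence $F=O(L^{\kappa-1})$. Finally,
$$|\{d<r/2\}|\le\tfrac43r^2F(r)=O(r^2L^{-0.03}),$$
which is the stated estimate.

It follows that a maximal $r$-separated subset of $S$ has $o(r^{2-n})$ points, so $\mathcal H^{n-2}(S)=0$. Since $\Sigma$ is a countable union of compact sets, $\mathcal H^{n-2}(\Sigma)=0$. $\square$

The minimizers of Theorem B have $\dim_{\mathcal H}\Sigma=n-3$. I do not know whether $\dim_{\mathcal H}\Sigma\le n-3$ for all minimizers.
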